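\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{applem}{Lemma}
\renewcommand{\theapplem}{A.\arabic{applem}}

\numberwithin{equation}{section}

\begin{document}

\title[Self-similar solutions in the Minkowski plane: a short proof]{A short proof of the classification of self-similar mean curvature flows in the Minkowski plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53E10. Secondary 53B30}


\begin{abstract}
We give a short proof of Halldorsson's classification of the self-similar solutions to the mean curvature flow in $\mathbf R^{1,1}$. All cases are derived from one planar system and one monotonicity property of the curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf R^{1,1}$ denote the plane with the metric $\langle\,,\rangle = dx^2-dy^2$. A space-like or time-like curve $X(u)$ has mean curvature vector
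\begin{equation}
\label{H}
\mathbf H = \frac{X_{uu}^{\perp}}{\langle X_u,X_u\rangle},
\end{equation}
and a family of such curves solves the mean curvature flow (MCF) if its normal velocity is $\mathbf H$. The solution is \emph{self-similar} if the curve moves by isometries and dilations. We leave aside the straight lines, which are stationary.

The simplest examples are the expanding hyperbola and the translating graph $y=\log\cosh x+t$ considered by Ecker \cite{eck}. Halldorsson classified the self-similar solutions first in the Euclidean plane \cite{halE} and then in $\mathbf R^{1,1}$ \cite{halM}. Related classifications have since been obtained for solitons in the hyperbolic plane \cite{st} and for the inverse mean curvature flow in $\mathbf R^{1,1}$ \cite{ou}. Here we give a new proof of the main theorem of \cite{halM}.

\begin{thm}[Halldorsson]
\label{main}
After a rescaling, an isometry and a shift of $t$, every self-similar solution to the MCF of space-like curves in $\mathbf R^{1,1}$ is one of the following.
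\begin{itemize}
\item Translation: the three solutions
\begin{equation*}
\cosh x = e^{y-t}, \qquad \sinh y = e^{t-x}, \qquad x+y = e^{x-y}+t,
\end{equation*}
moving along the $y$-axis, the $x$-axis and the line $y=x$.
\item Expansion: six types, one being the hyperbola $y^2=x^2+2t$, $t>0$.
\item Contraction: one type.
\item Hyperbolic rotation: three types.
\item Hyperbolic rotation and expansion: eighteen types, two being
\begin{equation*}
x+y = 2t\tan(x-y), \qquad x+y=-2t\coth(x-y), \qquad t>0.
\end{equation*}
\item Hyperbolic rotation and contraction: seven types, one being
\begin{equation*}
x+y=-2t\tanh(x-y), \qquad t<0.
\end{equation*}
\item Hyperbolic rotation, expansion and translation: five types.
\item Hyperbolic rotation, contraction and translation: three types.
\end{itemize}
All these types occur. The time-like self-similar solutions arise from the space-like ones by exchanging $x$ and $y$ and reversing $t$.
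\end{thm}

In \cite{halM} the types are described case by case. We give a uniform definition in Section \ref{selfsim}. If $a$ and $b$ are the initial rates of rotation and dilation, the type records the kind of motion, the sign of $a^2-b^2$, the presence of an inflection point and the limits of the curvature at the two ends. The other features used in \cite{halM} to tell types apart, namely which ends have finite length and which light-like axes are crossed, are determined by these data (Lemma \ref{geom}).

The only earlier proof we know is the original one. It takes the motions one at a time, using two planar systems, two second order equations and several first integrals, and it refers to figures for sixteen of the types. Two observations shorten the work. The first is that the system
\begin{equation*}
k'=a+kl, \qquad l'=k^2-b
\end{equation*}
for the curvature $k$, derived in \cite{halM} for motions without translation, governs all the motions. The translation is merely a constant of integration. The second is that where $k>0$, the product $k'l'$ can change sign only from negative to positive. For $b>0$ this means that once $k$ moves away from $\sqrt b$ it never turns back, so the only possible limits of $k$ are $0$, $\sqrt b$ and $\infty$. The theorem then becomes a count of pairs of limits, and no figures are needed.

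Several ingredients come from earlier work. Besides the system, the light-like coordinates and the reduction to an equation for the initial curve are from \cite{halM}. The sign test behind the second observation is a Lorentzian variant of the second derivative test for the curvature in \cite[Sections 3--4]{halE}. The same sections contain arguments like ours for the zeros and limits of $k$, and a connectedness argument like the one in Section \ref{contraction}. For solitons viewed through one-parameter groups, see \cite{aaaw}. We assume no result of these papers, and the count uses only basic ODE theory and the stable manifold theorem in the plane.

Sections \ref{curves} and \ref{selfsim} derive the system, and Section \ref{mono} contains its analysis. Sections \ref{translation} through \ref{all} read off the list. An appendix relates the types to the geometry of the curves, and checks that a self-similar solution is determined by its initial curve.

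\section{Curves in the Minkowski plane}
\label{curves}

We write points and vectors as $(\xi,\eta)$, where $\xi=x+y$ and $\eta=x-y$. The metric is $d\xi\,d\eta$, and the hyperbolic rotations are the maps $(\xi,\eta)\mapsto(e^f\xi,e^{-f}\eta)$. Together with the translations and the reflections across the $x$ and $y$-axes, they generate all isometries.

Exchanging $x$ and $y$ multiplies the metric by $-1$. It therefore interchanges space-like and time-like curves, takes self-similar motions to self-similar motions, and by \eqref{H} reverses $\mathbf H$. This proves the last sentence of Theorem \ref{main}.

From now on curves are connected, space-like and parametrized by arc-length $s$ in the direction of increasing $x$. The unit tangent and normal are
\begin{equation*}
T=X'=(e^\theta,e^{-\theta}), \qquad N=(e^\theta,-e^{-\theta})
\end{equation*}
for a function $\theta(s)$. With $k=\theta'$ we have $T'=kN=\mathbf H$ and $N'=kT$. By integration, every function $k(s)$ is the curvature of a curve, unique up to translations and hyperbolic rotations.

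\section{Self-similar motions under the MCF}
\label{selfsim}

A self-similar motion of $X$ is a family $S_tX$, where
\begin{equation}
\label{motion}
S_t(\xi,\eta)=g(t)\bigl(e^{f(t)}\xi,\,e^{-f(t)}\eta\bigr)+P(t), \qquad g>0,
\end{equation}
is differentiable in $t$ and $S_0$ is the identity. Its initial velocity is the vector field
\begin{equation*}
V=L+C, \qquad L(\xi,\eta)=\bigl((b+a)\xi,\,(b-a)\eta\bigr),
\end{equation*}
where $a=f'(0)$, $b=g'(0)$ and $C=P'(0)$. If the motion solves the MCF, then
\begin{equation}
\label{soliton}
V(X)=kN-lT=\bigl((k-l)e^\theta,\,-(k+l)e^{-\theta}\bigr)
\end{equation}
for some function $l(s)$. We call a pair $(X,V)$ satisfying \eqref{soliton} a \emph{soliton}.

Conversely, let $(X,V)$ be a soliton. The flow $\Phi_r$ of $V$ preserves $V$ and multiplies lengths by $e^{br}$. On the curve $\Phi_rX$ the normal component of $V$ is thus $e^{br}k$, while the curvature is $e^{-br}k$. So $\Phi_{r(t)}X$ solves the MCF if $r'=e^{-2br}$, that is, for
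\begin{equation}
\label{time}
r(t)=\tfrac{1}{2b}\log(1+2bt) \quad (b\neq0), \qquad r(t)=t \quad (b=0).
\end{equation}
Our task is therefore to list the solitons. (By Lemma \ref{unique}, other motions of the same curve give no further solutions.)

The motion involves a hyperbolic rotation if $a\neq0$, an expansion if $b>0$ and a contraction if $b<0$. It involves a translation if $C$ cannot be removed by moving the origin, that is, if $V$ has no zero. This requires $a^2=b^2$.

\begin{lem}
\label{reduction}
Fix any $a,b\in\mathbf R$. Up to translations and hyperbolic rotations, the solitons correspond bijectively to the solutions of
\begin{equation}
\label{system}
k'=a+kl, \qquad l'=k^2-b.
\end{equation}
\end{lem}

\begin{proof}
Since $LT=bT+aN$, every curve $X$ and function $l$ satisfy
\begin{equation*}
(kN-lT-LX)'=(k'-a-kl)N+(k^2-b-l')T.
\end{equation*}
Hence \eqref{system} holds exactly when $kN-lT-LX$ is a constant vector $C$, which is \eqref{soliton}. The curve is recovered from $k$ as in Section \ref{curves}.
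\end{proof}

We always take maximal solutions, and identify those differing by a shift of $s$. Reflection across the $y$-axis and reflection through the origin replace $(k(s),l(s),a)$ by
\begin{equation}
\label{symmetry}
(k(-s),-l(-s),-a) \qquad\text{and}\qquad (-k(-s),-l(-s),a),
\end{equation}
respectively. Rescaling by $\rho>0$ divides $k,l$ by $\rho$ and $a,b$ by $\rho^2$.

By the first reflection we may assume $a\geq0$. If $a=0$, then $k'=kl$, so $k$ has no zero, lines being excluded. If $a>0$, then $k'=a$ at each zero of $k$, so there is at most one zero and $k$ increases through it. This leaves two cases.
\begin{itemize}
\item The soliton is \emph{convex}: $k$ has no zero. By the second reflection we may assume $k>0$.
\item The soliton is \emph{inflected}: $a>0$ and $(k,l)=(0,\lambda)$ at $s=0$, for some $\lambda\in\mathbf R$. The second reflection takes its half $s<0$ to the half $s>0$ of the soliton with parameter $-\lambda$.
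\end{itemize}

We will see that $|k|$ has limits $K_-,K_+\in[0,\infty]$ at the initial and final ends. The \emph{symbol} of the soliton is written $(K_-,K_+)$ in the convex case and $[K_-,K_+]$ in the inflected case. If $a=0$ or the soliton is inflected, one of the reflections \eqref{symmetry} preserves our normalizations and exchanges the ends, so we disregard the order of the entries. Otherwise the order matters. A finite positive limit will always equal $\sqrt b$, and is recorded by the letter $\beta$.

Two solitons have the same \emph{type} if their motions fall under the same heading of Theorem \ref{main}, and they have the same sign of $a^2-b^2$ (positive, zero or negative) and the same symbol. Hyperbolic rotations preserve the hyperbola, so as in \cite{halM} we count it under expansion only.

\section{Monotonicity of the curvature}
\label{mono}

An \emph{arc} is a solution of \eqref{system} in the half-plane $\Omega=\{k>0\}$, on the largest interval $(s_-,s_+)$ where it exists and stays in $\Omega$. It is either a whole convex soliton or the half $s>0$ of an inflected one. Put $\beta=\sqrt{\max(b,0)}$.

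\begin{lem}
\label{key}
On a non-constant arc, the derivative of $(k-\beta)^2$ has at most one zero, and it changes there from negative to positive.
\end{lem}

\begin{proof}
In $\Omega$, the sign of $k-\beta$ is that of $l'=k^2-b$. So the derivative has the sign of $k'l'$. Differentiating \eqref{system} gives
\begin{equation*}
(k'l')'=l\,k'l'+k\,(2k'^2+l'^2),
\end{equation*}
which is positive at every zero of $k'l'$, because $(k',l')\neq(0,0)$.
\end{proof}

In particular $k$ and $l$ are monotone near $s_\pm$. We call the pair $(K_-,K_+)$ of limits of $k$ at $s_-$ and $s_+$ the \emph{limits} of the arc.

\begin{lem}
\label{ends}
We have $K_\pm\in\{0,\beta,\infty\}$. If $K_\pm<\infty$ and $s_\pm$ is not an inflection point, then $s_\pm=\pm\infty$. If $K_\pm=\beta>0$, then $(k,l)\to(\beta,-a/\beta)$ at that end.
\end{lem}

\begin{proof}
Consider an end of the arc which is not an inflection point and where $k$ has a finite limit $K$. There $l'$ is bounded, so the solution cannot blow up and $|s|\to\infty$. Suppose $K>0$. Then $k'=a+kl$ has a limit in $[-\infty,\infty]$, which must be $0$ since $k$ is bounded. Thus $l\to-a/K$. In the same way the limit $K^2-b$ of $l'$ must be $0$.
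\end{proof}

\begin{lem}
\label{nine}
Let $b>0$. All nine pairs in $\{0,\beta,\infty\}^2$ are limits of arcs. Each pair containing $\beta$ belongs to exactly one arc, and $(\beta,\beta)$ belongs to the constant one. If $a>0$, an arc starts at an inflection point if and only if $K_-=0$.
\end{lem}

\begin{proof}
By Lemmas \ref{key} and \ref{ends}, an arc through a point with $k'=0$ has limits $(0,0)$ if $k<\beta$ there, and $(\infty,\infty)$ if $k>\beta$. An arc through a point with $k=\beta$ has limits $(0,\infty)$ if $k'>0$ there, and $(\infty,0)$ if $k'<0$. Points of all four kinds exist, as we can choose $k$ and $k'=a+kl$ freely.

The only fixed point in $\Omega$ is $(\beta,-a/\beta)$, and the Jacobian there is
\begin{equation*}
\begin{pmatrix} -a/\beta & \beta\\ 2\beta & 0\end{pmatrix}.
\end{equation*}
Its determinant is negative. For such a fixed point, the stable manifold theorem \cite[Section 2.7]{perko} says that exactly two non-constant trajectories converge to it as $s\to\infty$, and that they arrive from opposite directions tangent to an eigenvector. The same holds as $s\to-\infty$. Since $(0,1)$ is not an eigenvector, in both cases one arrives from each side of the line $k=\beta$. By Lemma \ref{key}, $|k-\beta|$ is positive and strictly monotone on the whole of these arcs. So their limits are $(0,\beta)$, $(\infty,\beta)$, $(\beta,0)$ and $(\beta,\infty)$. By Lemma \ref{ends}, no other non-constant arc has $\beta$ as a limit.

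Finally, suppose $a>0$, $K_-=0$ and $s_-=-\infty$. As $s\to-\infty$ we have $l'\to-b$, so $l\to+\infty$ and eventually $k'\geq a$. This is impossible for a positive function $k$.
\end{proof}

\section{Translation}
\label{translation}

Let $a=b=0$.

\begin{thm}
\label{thmT}
Up to rescalings and isometries, the translating solutions are $\cosh x=e^{y-t}$, $\sinh y=e^{t-x}$ and $\xi=e^\eta+t$.
\end{thm}

\begin{proof}
By \eqref{system}, $k^2-l^2$ is a constant $\epsilon$, which we rescale to $1$, $-1$ or $0$. Then $l'=k^2=l^2+\epsilon>0$. Up to the first reflection in \eqref{symmetry}, each $\epsilon$ gives one solution, and we integrate it:
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|c|c|c|l}
\epsilon & l & k & e^\theta & \text{curve}\\ \hline
1 & \tan s & \sec s & \sec s+\tan s & x=\operatorname{arsinh}\tan s,\ \ y=\log\sec s\\
-1 & -\coth s & 1/\sinh s & \tanh\frac s2 & x=\log\sinh s,\ \ y=\log\coth\frac s2\\
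0 & -1/s & 1/s & s/2 & \xi=s^2/4,\ \ \eta=2\log\frac s2
\end{array}
\end{equation*}
Here $|s|<\frac\pi2$ in the first row and $s>0$ in the others. The curves are $\cosh x=e^y$, $\sinh y=e^{-x}$ and $\xi=e^\eta$, and \eqref{soliton} gives $V=\partial_y$, $\partial_x$ and $\partial_\xi$.
\end{proof}

\section{Expansion}
\label{expansion}

Let $a=0$ and $b>0$.

\begin{thm}
\label{thmE}
The symbols of the expanding solitons are the six unordered pairs with entries in $\{0,\beta,\infty\}$. The symbol $(\beta,\beta)$ belongs to the hyperbola $y^2=x^2+2t$.
\end{thm}

\begin{proof}
Every soliton is a single arc, so Lemma \ref{nine} gives the symbols. The constant arc gives $X=(e^\theta,-e^{-\theta})/\beta$ and $C=0$, whatever the value of $a$. By \eqref{time} this curve evolves as $y^2-x^2=1/b+2t$, and we shift $t$.
\end{proof}

\section{Contraction and hyperbolic rotation}
\label{contraction}

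Let $b\leq0$ and $(a,b)\neq(0,0)$. The possible limits are now $0$ and $\infty$.

\begin{thm}
\label{thmC}
If $a=0$, the only symbol is $(\infty,\infty)$. For each $a>0$, the symbols are exactly $(\infty,\infty)$, $(0,\infty)$ and $[\infty,\infty]$.
\end{thm}

\begin{proof}
Suppose an arc has $K_+=0$. Then $s_+=\infty$ by Lemma \ref{ends}, and $k'<0$ throughout by Lemma \ref{key}. But $l$ is increasing, so $\liminf_{s\to\infty}k'\geq a$, which forces $a=0$. Then $l'\geq-b>0$, so $k'=kl$ is eventually positive, a contradiction. Hence every arc has $K_+=\infty$. By \eqref{symmetry}, every soliton with $a=0$ has symbol $(\infty,\infty)$, and every inflected soliton has symbol $[\infty,\infty]$.

Let $a>0$. By Lemma \ref{key}, an arc has $K_-=\infty$ if and only if $k'<0$ somewhere on it. It starts at an inflection point if and only if its continuation has $k<0$ somewhere. By continuous dependence on initial values, the arcs of these two kinds fill two open subsets of $\Omega$, which are disjoint and non-empty. Since $\Omega$ is connected, some arc is of neither kind. It is a convex soliton with symbol $(0,\infty)$.
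\end{proof}

\section{Hyperbolic rotation and expansion}
\label{rotexp}

Let $a>0$ and $b>0$.

\begin{thm}
\label{thmR}
Apart from the hyperbola, the convex solitons have exactly the five symbols
\begin{equation*}
(\beta,0),\quad(\beta,\infty),\quad(\infty,0),\quad(\infty,\beta),\quad(\infty,\infty).
\end{equation*}
The symbols of the inflected solitons are exactly
\begin{itemize}
\item $[0,0]$, $[0,\beta]$ and $[0,\infty]$, if $a<b$,
\item $[\beta,\beta]$ and $[0,\infty]$, if $a=b$,
\item $[\infty,\infty]$, $[\beta,\infty]$ and $[0,\infty]$, if $a>b$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{nine}, the convex solitons are the arcs with $K_-\neq0$, which gives the first list.

Let $F(\lambda)$ be the final limit of the arc starting from $(0,\lambda)$ at $s=0$. The inflected symbols are $[F(-\lambda),F(\lambda)]$ for $\lambda\geq0$. By Lemma \ref{nine}, $F$ takes both values $0$ and $\infty$, and it takes the value $\beta$ at a single point $\lambda_*$. By Lemma \ref{key}, $F(\lambda)=0$ if and only if the arc has a point with $k<\beta$ and $k'<0$, and $F(\lambda)=\infty$ if and only if it has a point with $k>\beta$ and $k'>0$. Both conditions are open in $\lambda$. So $F=0$ on one side of $\lambda_*$ and $F=\infty$ on the other.

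For $\lambda>b\beta/a$ the value $0$ is impossible. Indeed, it would give $s_+=\infty$, and on $[0,\lambda/b]$ we would have $l\geq\lambda-bs\geq0$ and $k'\geq a$, so that $k>\beta$ and $k'>0$ at $s=\lambda/b$. Therefore
\begin{equation*}
F(\lambda)=0 \ \text{ for } \lambda<\lambda_*, \qquad F(\lambda_*)=\beta, \qquad F(\lambda)=\infty \ \text{ for } \lambda>\lambda_*.
\end{equation*}

To locate $\lambda_*$, note that \eqref{system} gives $\bigl((k+l)e^{-\theta}\bigr)'=(a-b)e^{-\theta}$. On the arc from $(0,\lambda_*)$, the sum $k+l$ is bounded and $\theta\to\infty$. Integrating, with $\theta(0)=0$, we get
\begin{equation*}
\lambda_*=(b-a)\int_0^\infty e^{-\theta}\,ds.
\end{equation*}
So $\lambda_*$ has the sign of $b-a$. The cases $0\leq\lambda<|\lambda_*|$, $\lambda=|\lambda_*|$ and $\lambda>|\lambda_*|$ now give the inflected symbols in the order listed, the first case being empty when $a=b$.
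\end{proof}

\section{Hyperbolic rotation, dilation and translation}
\label{all}

Theorems \ref{thmC} and \ref{thmR} already cover the solitons with $a=|b|>0$. It remains to decide which of them involve a translation. We rescale so that $a=1$.

\begin{thm}
\label{thmA}
For $b=1$, the solutions without translation are the hyperbola and
\begin{equation*}
\xi=(1+2t)\tan\eta, \qquad \xi=-(1+2t)\coth\eta, \qquad t>-\tfrac12,
\end{equation*}
and those with translation have exactly five symbols. For $b=-1$, the only solution without translation is, up to isometry,
\begin{equation*}
\xi=(1-2t)\tanh\eta, \qquad t<\tfrac12,
\end{equation*}
and those with translation have exactly three symbols.
\end{thm}

\begin{proof}
Let $b=1$. The second component of $V$ is constant, and $V$ has a zero exactly when this constant vanishes. By \eqref{soliton} this means $l=-k$, and then \eqref{system} reduces to $k'=1-k^2$. The normalized solutions are $k=1$, which is the hyperbola, and
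\begin{align*}
k&=\tanh s, & X&=(\sinh s,\ \arctan\sinh s), && s\in\mathbf R,\\
k&=\coth s, & X&=(\cosh s,\ -\operatorname{arcoth}\cosh s), && s>0.
\end{align*}
For both, \eqref{soliton} gives $V=(2\xi,0)$, so by \eqref{time} the flow multiplies $\xi$ by $1+2t$. Their symbols are $[\beta,\beta]$ and $(\infty,\beta)$, and by Lemma \ref{nine} no other soliton has either symbol. This leaves five of the seven symbols in Theorem \ref{thmR}.

Let $b=-1$. Now the first component of $V$ is constant, and $V$ has a zero exactly when $l=k$. Then $k'=1+k^2$, so
\begin{equation*}
k=\tan s, \qquad X=(\operatorname{artanh}\sin s,\ \sin s), \qquad V=(0,-2\eta).
\end{equation*}
The flow is $\eta=(1-2t)\tanh\xi$, and reflection across the $x$-axis exchanges $\xi$ and $\eta$. This is only the member $\lambda=0$ of the inflected family, so all three symbols in Theorem \ref{thmC} occur with translation.
\end{proof}

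\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{thmT}, \ref{thmE} and \ref{thmC} give the three translating solutions, the six expanding types, the one contracting type and the three rotating types. For $a>0$ and $b\neq0$, Theorems \ref{thmC}, \ref{thmR} and \ref{thmA} give the following numbers of types.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc|c|c}
 & \multicolumn{4}{c|}{without translation} & with translation\\
 & $a<|b|$ & $a=|b|$ & $a>|b|$ & total & $a=|b|$\\ \hline
$b>0$ & 8 & 2 & 8 & 18 & 5\\
$b<0$ & 3 & 1 & 3 & 7 & 3
\end{tabular}
\end{center}
The remaining exact solutions are those of Theorem \ref{thmA} with $t$ shifted, and time-like curves were treated in Section \ref{curves}.
\end{proof}

\section*{Appendix}

Neither lemma below is used in counting the types. The first recovers the other features by which the types are described in \cite{halM}.

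\begin{applem}
\label{geom}
An end of a soliton has finite length if and only if $|k|\to\infty$ there. Every soliton is a graph over the whole $x$-axis. If $a^2\neq b^2$ and the origin is the zero of $V$, then the type determines, up to reflection, which light-like axes are crossed.
\end{applem}

\begin{proof}
Fix an end. After the reflections \eqref{symmetry}, which may change the sign of $a$, it is the final end and $k>0$ near it. Let $K$ be the limit of $k$.

If $K<\infty$, the length is infinite by Lemma \ref{ends}. If $K=\infty$ and the length were infinite, then $m=\min(k,l)$ would tend to $\infty$ and eventually satisfy $m'\geq m^2-|a|-|b|$ almost everywhere. This forces blow-up at a finite $s$, a contradiction.

Suppose $x$ is bounded on the end. As $x'=\cosh\theta\geq1$, the length is finite, so $K=\infty$. As $|y'|<x'$, both $X$ and $V(X)$ are bounded, and so $|\theta'|=|\langle V,N\rangle|\leq c\cosh\theta=cx'$ for a constant $c$. This bounds $\theta$ and then $k$, a contradiction.

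Since $\xi$ and $\eta$ increase, the crossings are determined by their signs at the ends. When $C=0$, \eqref{soliton} reads
\begin{equation*}
(b+a)\xi=(k-l)e^\theta, \qquad (a-b)\eta=(k+l)e^{-\theta}.
\end{equation*}
If $K=\beta>0$, then $k\mp l\to(b\pm a)/\beta$. If $K=0$, then $l$ has no finite limit, as there is no fixed point with $k=0$. So $l\to-\infty$ for $b>0$ and $l\to\infty$ for $b\leq0$. If $K=\infty$, then $l$ eventually increases, so $k+l\to\infty$. Moreover $\eta'=e^{-\theta}$ decreases on an end of finite length, so $\eta$ is bounded and $\xi=2x-\eta\to\infty$. In each case the signs of $\xi$ and $\eta$ depend only on $K$ and on the signs of $b$ and $b\pm a$.
\end{proof}

\begin{applem}
\label{unique}
Two self-similar solutions with the same initial curve $\Gamma$ consist of the same curves for as long as both are defined.
\end{applem}

\begin{proof}
Let $G$ be the Lie group of maps of the form \eqref{motion}, and let $(\Gamma,V)$ be a soliton. By Lemma \ref{geom}, $\Gamma$ is a properly embedded curve. Its stabilizer $G_\Gamma$ is therefore a closed subgroup, whose Lie algebra consists of the fields $L+C$ tangent to $\Gamma$. So the curves $S\Gamma$, $S\in G$, form a manifold $G/G_\Gamma$, and a tangent vector to it is determined by the normal velocity it induces. If $S$ has dilation factor $g$, then $g^{-2}S_*V$ induces the normal velocity $\mathbf H$ on $S\Gamma$, and it depends smoothly on $S$. Thus $\mathbf H$ defines a smooth vector field on $G/G_\Gamma$. Both solutions are integral curves of this field through $\Gamma$, so they agree.
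\end{proof}

\end{document}
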